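\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,esint,enumitem}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\hm}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W_\eps}
\newcommand{\cU}{\mathcal U}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\Gin}{\Gamma_{\rm in}}
\newcommand{\SO}{\mathrm{SO}(d)}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sbv}{\mathrm{SBV}}
\newcommand{\gsbd}{\mathrm{GSBD}^2}
\DeclareMathOperator{\dist}{dist}
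\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Diss}{Diss}

\begin{document}

\title[A logarithmic error estimate for linear elastic fracture]{Linear elastic fracture as the large-body limit of finite elastoplasticity: a logarithmic error estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{49J45, 74B20, 74C15, 74R10, 74R20.}
\keywords{Variational fracture, quasistatic evolution, small-scale yielding, finite plasticity, linearization, error estimate.}

\begin{abstract}
We estimate the error made when quasistatic crack growth in a nonlinearly elastic or elastoplastic body of size $\eps^{-2}$ is described by Griffith's linear theory. The estimate holds in every dimension, without gradient regularization, and uniformly over all cracks of bounded area. The crack of the time-discrete nonlinear evolution satisfies the minimality condition and the energy balance of the linear theory up to a power of $1/|\log\eps|$ plus the square root of the time step. The total plastic dissipation obeys the same bound. As a consequence, the evolutions converge along subsequences to linear quasistatic crack growth with unchanged toughness. A crack of Cantor type shows that the rate is indeed logarithmic, even for purely elastic materials.
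\end{abstract}

\maketitle

\section{Introduction}

Linear elastic fracture mechanics predicts unbounded strains at a crack front. It therefore violates the smallness assumption from which it is derived at the very place where the crack grows. Its use for real materials rests on the hypothesis of \emph{small-scale yielding} \cite{Irwin,Rice}: in a large body, the region where the material deforms plastically or undergoes finite strains is negligible. For bodies without cracks, small-strain limits are well understood, both in elasticity \cite{DNP} and in plasticity \cite{MS}.

Our aim is to prove a quantitative form of this hypothesis for arbitrary cracks, within the variational model of {\sc Francfort and Marigo} \cite{FM}. Let a fixed material occupy the set $\eps^{-2}\Omega\subseteq\R^d$, and let its boundary be strained by an amount of order $\eps$. This is the regime in which bulk and surface energy are comparable. After rescaling to $\Omega$, a loading step consists in minimizing
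\begin{equation}\label{eq:intro}
\frac1{\eps^2}\int_\Omega\big(W(\nabla y,z)+D(z_{\rm old},z)\big)\,dx+\kappa\,\hm^{d-1}(J_y\setminus\Gamma_{\rm old}).
\end{equation}
Here $y$ is the deformation, $J_y$ its jump set, $z$ an internal variable such as the plastic strain, $W$ the stored energy, $D$ the dissipation, and $\kappa$ the toughness. The linear theory replaces \eqref{eq:intro} by
\begin{equation}\label{eq:introlin}
\int_\Omega\frac12\,\C e(u):e(u)\,dx+\kappa\,\hm^{d-1}(J_u\setminus\Gamma_{\rm old}).
\end{equation}

Our main result, Theorem \ref{thm:main}, says that the crack produced by \eqref{eq:intro} is itself an approximate solution of the evolution problem for \eqref{eq:introlin}. Apart from the time discretization, the error is at most $C|\log\eps|^{-1/(2d+12)}$, and the same quantity bounds the total plastic dissipation. The constant depends on the initial crack only through its area, and no subsequence is taken. Convergence to an exact linear evolution follows (Theorem \ref{thm:limit}). The logarithm cannot be avoided: there are cracks of bounded area for which the minimal energies of \eqref{eq:intro} and \eqref{eq:introlin} differ by at least $c|\log\eps|^{-9}$ (Theorem \ref{thm:sharp}).

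The closest earlier work, and our starting point, is that of {\sc Friedrich, Steinke, and Stinson} \cite{FSS}. They prove convergence to linear crack growth for arbitrary cracks in a purely elastic body. Their result is planar, needs a second-gradient term in the energy, and gives no rate. Previously, {\sc Negri and Zanini} \cite{NZ} and {\sc Negri and Toader} \cite{NT} had treated straight and regular planar cracks. The static $\Gamma$-limit is due to {\sc Friedrich}, in the plane \cite{F17} and, with second gradients, in any dimension \cite{F20}. {\sc Giacomini} \cite{Gia} obtained brittle crack growth as the large-body limit of a cohesive model in antiplane shear. Crack growth coupled with small-strain plasticity was studied in the plane by {\sc Dal Maso and Toader} \cite{DT10}, and numerically in \cite{BTBB}. We know of no earlier linearization estimate that is uniform in the crack, and of no derivation of the linear evolution from an elastoplastic model with free crack path.

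Existence of brittle evolutions was proved in \cite{DT02,FL} for antiplane shear and in \cite{DFT} for finite elasticity. For \eqref{eq:introlin} it was proved in the plane by {\sc Friedrich and Solombrino} \cite{FS}, by means of the planar piecewise Korn inequality \cite{F18}. We do not assume existence for \eqref{eq:introlin}; it is part of the conclusion of Theorem \ref{thm:limit}.

The core of the proof is a Lipschitz approximation (Theorem \ref{thm:approx}). At the price of an additional crack of area $C/n$, the part of the body that is held by the boundary is described by a displacement with gradient at most $\exp(n^{d+6})$, up to a set that carries little energy for this displacement. This is a quantitative and geometrically nonlinear relative of the decomposition lemmas in \cite{FMP,Lar}. To prove it, we first split the body into blocks of bounded total perimeter on which the rigidity estimate of {\sc Friesecke, James, and M\"uller} \cite{FJM} holds with a universal constant; compare \cite{FSch} for piecewise rigidity in the plane. Neighboring blocks with very different rotations can be joined only near a hinge of codimension two, which is cheap to cut. This controls the rotations along chains of $n$ blocks. Longer chains are cut along a level set of a distance function, as in the region-growing technique for graphs \cite{LR}. A second difficulty is that plastic strain cannot be reset for free. We therefore perturb the nonlinear state additively, at frozen internal variable. Smallness of the plastic dissipation is deduced only at the end, from the energy balance.

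Three limitations should be stated. First, the exponents in the upper and lower bounds do not match. Second, the evolution is governed by global minimization, and this is what rules out plastic toughening. We make no claim about locally stable growth with a plastic wake. Third, as in \cite{FSS}, we do not impose non-interpenetration; see \cite{ADF} for the difficulties it causes.

Section \ref{sec:setting} states the model and the results, and Section \ref{sec:prelim} collects tools. Sections \ref{sec:blocks} and \ref{sec:approx} prove the rigidity estimate and the Lipschitz approximation. Sections \ref{sec:stab} and \ref{sec:balance} prove Theorem \ref{thm:main}, and Sections \ref{sec:limit} and \ref{sec:sharp} prove the other two theorems. Some auxiliary proofs are given in Appendix \ref{sec:app}.

\section{Setting and main results}\label{sec:setting}

\subsection{Basic notation}
\begin{itemize}[leftmargin=*]
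\item We fix $d\ge2$, a bounded Lipschitz domain $\Omega\subseteq\R^d$, an open ball $\Omega'\supseteq\overline\Omega$, and $\kappa>0$. We put $\gamma=(d-1)/d$ and $\Phi(t)=\min\{t,t^2\}$.
\item We write $\hm=\hm^{d-1}$. The Lebesgue measure, the essential boundary, and the perimeter of $A\subseteq\R^d$ are $|A|$, $\partial^*A$, and $\Per(A)$. Inclusions between cracks hold up to $\hm$-null sets.
\item For $\sbv$ and $\gsbd$ see \cite{AFP,DM}. We write $\sbv^2$ for the functions in $\sbv$ with $\nabla u\in L^2$ and $\hm(J_u)<\infty$.
\item For $g\in W^{1,\infty}(\R^d;\R^d)$, the admissible deformations and displacements are
\begin{align*}
\mathcal Y_\eps(g)&=\{y\in\sbv_{\rm loc}(\R^d;\R^d):\ \hm(J_y)<\infty,\ y=\id+\eps g\text{ outside }\Omega\},\\
\cU(g)&=\{u\in\gsbd(\Omega'):\ u=g\text{ outside }\Omega\}.
\end{align*}
Jump sets may thus contain parts of $\partial\Omega$.
\item Constants $c,C>0$ depend only on $d$, $\Omega$, $\kappa$, the material, and the bound $M\ge1$ in the statement at hand.
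\end{itemize}

\subsection{Nonlinear quasistatic fracture evolution}
Let $Z$ be a metric space of internal states, with a virgin state $z_*$. Let $W\colon\R^{d\times d}\times Z\to[0,\infty)$ and $D\colon Z\times Z\to[0,\infty]$ be Borel functions, where $D$ vanishes on the diagonal and satisfies the triangle inequality. Put $W_*=W(\cdot,z_*)$ and $\Psi(F,z)=W(F,z)+D(z_*,z)$. We assume:
\begin{enumerate}[label=(W\arabic*)]
\item\label{W1} $|W(F+G,z)-W(F,z)|\le C(1+W(F,z))|G|$ whenever $|G|\le1$.
\item\label{W2} $W_*$ is frame indifferent, vanishes on $\SO$, and is $C^3$ near $\SO$.
\item\label{W3} $\Psi(F,z)\ge c\,\Phi(\dist(F,\SO))$.
\item\label{W4} There is $r>0$ such that, if $D(z_*,z)\le r$, then $W(\cdot,z)-W_*$ is Lipschitz with constant $CD(z_*,z)$ on the $r$-neighborhood of $\SO$.
\end{enumerate}

\begin{remark}[Examples]
The case $Z=\{z_*\}$ is nonlinear elasticity. In particular, any $W_e$ satisfying \ref{W2}, $W_e\ge c\dist^2(\cdot,\SO)$, and $|W_e(F)-W_e(F')|\le C(1+|F|+|F'|)|F-F'|$ is allowed. These are the densities of \cite{FSS}.

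For multiplicative finite plasticity \cite{Mie}, take $Z=\mathrm{SL}(d)$, $z_*=\Id$, and
\[
W(F,P)=W_e(FP^{-1})+W_h(P),\qquad D(P_0,P_1)=\inf\int_0^1\mathcal R(\dot PP^{-1})\,dt,
\]
with the infimum over paths from $P_0$ to $P_1$. Here $\mathcal R\ge c|\cdot|$ is convex, lower semicontinuous, and positively one-homogeneous, as for the von Mises or Tresca criterion. The hardening $W_h\ge0$ is continuous, with $W_h(\Id)=0$ and $W_h(P)\ge c(|P|^2+|P^{-1}|^2)-C$. The assumptions follow from $|FP^{-1}|^2+|P|^2+|P^{-1}|^2\le C(1+W)$ and $D(\Id,P)\ge c\min\{|P-\Id|,1\}$. Note that $W_h$ may vanish on an arbitrarily large compact set, on which the material is perfectly plastic.
\end{remark}

The data are a load $h\in C^2([0,1];W^{1,\infty}(\R^d;\R^d))$ of norm at most $M$ and a Borel set $\Gin\subseteq\overline\Omega$ with $\hm(\Gin)\le M$. The set $\Gin$ is the initial crack, and any traction-free part of $\partial\Omega$ is included in it. Let $0=t_0<t_1<\dots$ be a finite partition of $[0,1]$ with steps at most $\tau$. Put $z_{-1}=z_*$ and $\Gamma_{-1}=\Gin$. For $k\ge0$, let $(y_k,z_k)$ minimize
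\begin{equation}\label{eq:scheme}
\cW(y,z)+\frac1{\eps^2}\int_\Omega D(z_{k-1},z)\,dx+\kappa\hm(J_y\setminus\Gamma_{k-1}),\qquad \cW(y,z):=\frac1{\eps^2}\int_\Omega W(\nabla y,z)\,dx,
\end{equation}
over $y\in\mathcal Y_\eps(h(t_k))$ and measurable $z\colon\Omega\to Z$, up to an error $\eta_k$, where $\sum_k\eta_k\le\eps$. Then put $\Gamma_k=\Gamma_{k-1}\cup J_{y_k}$. Because of the tolerances $\eta_k$, such sequences exist without any convexity assumption.

If $t_k$ is the last partition point with $t_k\le t$, we set $(y_\eps,z_\eps,\Gamma_\eps)(t)=(y_k,z_k,\Gamma_k)$. We define the total dissipation and the rescaled strain by
\[
\Diss_\eps(t)=\frac1{\eps^2}\sum_{i=0}^k\int_\Omega D(z_{i-1},z_i)\,dx,\qquad e_\eps(t)=\frac1\eps\Big(\sqrt{\nabla y_k^\top\nabla y_k}-\Id\Big).
\]

\subsection{Linear quasistatic fracture evolution}
Let $\C=\mathrm D^2W_*(\Id)$ and $Q(F)=\C F:F$. By \ref{W2} and \ref{W3}, $Q(F)$ depends only on the symmetric part of $F$, and $Q$ is positive definite on symmetric matrices. We write $\cQ(u)=\frac12\int_\Omega Q(e(u))\,dx$.

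\begin{definition}\label{def:evol}
Let $u(t)\in\cU(h(t))$ be such that $t\mapsto e(u(t))\in L^2$ is measurable. Let $\Gamma(t)\subseteq\overline\Omega$ be increasing Borel sets of finite $\hm$-measure that contain $\Gin$. Put
\[
\cE(t)=\cQ(u(t))+\kappa\hm(\Gamma(t)),\qquad p(t)=\int_\Omega\C e(u(t)):e(\partial_th(t))\,dx.
\]
For $\delta\ge0$, we call $(u,\Gamma)$ a \emph{linear evolution with error $\delta$} if, for all $t\in[0,1]$:
\begin{enumerate}[label=(\roman*)]
\item\label{E1} \emph{(Initial condition).} $\cE(0)\le\cQ(w)+\kappa\hm(J_w\cup\Gin)+\delta$ for all $w\in\cU(h(0))$.
\item\label{E2} \emph{(Compatibility).} $\hm(J_{u(t)}\setminus\Gamma(t))\le\delta$.
\item\label{E3} \emph{(Minimality).} $\cQ(u(t))\le\cQ(w)+\kappa\hm(J_w\setminus\Gamma(t))+\delta$ for all $w\in\cU(h(t))$.
\item\label{E4} \emph{(Energy balance).} $\big|\cE(t)-\cE(0)-\int_0^tp(s)\,ds\big|\le\delta$.
\end{enumerate}
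For $\delta=0$ this is the usual notion of quasistatic fracture evolution \cite{FL,FS,FSS}.
\end{definition}

\subsection{Main results}

\begin{theorem}[Error estimate]\label{thm:main}
There are $C,\eps_0>0$, depending only on $d$, $\Omega$, $\kappa$, $W$, $D$, and $M$, with the following property. Let $\eps\le\eps_0$, let $(y_\eps,z_\eps,\Gamma_\eps)$ be given by \eqref{eq:scheme}, and put
\[
\delta=C\big(|\log\eps|^{-1/(2d+12)}+\tau^{1/2}\big).
\]
Then there are displacements $u_\eps(t)$ such that $(u_\eps,\Gamma_\eps)$ is a linear evolution with error $\delta$. Moreover, for all $t\in[0,1]$,
\begin{equation}\label{eq:main}
\Diss_\eps(t)+\big|\cW(y_\eps(t),z_\eps(t))-\cQ(u_\eps(t))\big|+\|e_\eps(t)-e(u_\eps(t))\|_{L^1(\Omega)}^2\le\delta.
\end{equation}
\end{theorem}

\begin{theorem}[Large-body limit]\label{thm:limit}
Fix $h$ and $\Gin$, and let $\eps\to0$ and $\tau\to0$ along arbitrary sequences. Then there are a subsequence and a linear evolution $(u,\Gamma)$ with error $0$ such that, for every $t\in[0,1]$,
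\[
e_\eps(t)\to e(u(t))\ \text{ in }L^1(\Omega),\qquad \cW(y_\eps(t),z_\eps(t))\to\cQ(u(t)),\qquad\Diss_\eps(t)\to0,
\]
and $\hm\llcorner\Gamma_\eps(t)$ converges weakly$^*$ to $\hm\llcorner\Gamma(t)$ as measures on $\R^d$.
\end{theorem}

The rate is already logarithmic in the first loading step. Let $m_\eps(\Gin)$ be the infimum of \eqref{eq:scheme} for $k=0$, and let $m(\Gin)$ be the infimum of $\cQ(u)+\kappa\hm(J_u\setminus\Gin)$ over $\cU(h(0))$.

\begin{theorem}[The rate is logarithmic]\label{thm:sharp}
Let $\Omega=(0,1)^d$. There is a time-independent load $h\in W^{1,\infty}$ such that, for every material satisfying \ref{W1}--\ref{W4} and all small $\eps$,
\[
c\,|\log\eps|^{-9}\le\sup_{\hm(\Gamma)\le2d+1}|m_\eps(\Gamma)-m(\Gamma)|\le C\,|\log\eps|^{-1/(d+6)}.
\]
\end{theorem}

\section{Preliminaries: Compactness, jump transfer, and truncation}\label{sec:prelim}

We use the following published results.
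\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item\label{FJM} \emph{Geometric rigidity} \cite{FJM,CS}. If $q$ is a cube, $1<p<\infty$, and $y\in W^{1,p}(q;\R^d)$, then $\|\nabla y-R\|_{L^p}\le C(d,p)\|\dist(\nabla y,\SO)\|_{L^p}$ for some $R\in\SO$.
\item\label{CGP} \emph{Piecewise rigidity} \cite{CGP}. Let $u\in\sbv^2(B;\R^d)$ on a ball $B$. If $\nabla u\in\SO$ a.e., or if $\nabla u$ is skew-symmetric a.e., then $u$ is affine on each element of a Caccioppoli partition of $B$.
\item\label{comp} \emph{Compactness} \cite{AFP,CC21}. Let $\hm(J_{u_j})$ be bounded, on a bounded open set. If $u_j\in\sbv$ is bounded in $L^\infty$ and $\nabla u_j$ is bounded in $L^p$, $p>1$, then a subsequence converges in $L^1$ to some $u\in\sbv$, with $\nabla u_j\rightharpoonup\nabla u$. If instead $u_j\in\gsbd$ and $e(u_j)$ is bounded in $L^2$, then there are a subsequence, a set $A$, and $u\in\gsbd$ such that $|u_j|\to\infty$ and $u=0$ on $A$, while $u_j\to u$ a.e.\ and $e(u_j)\rightharpoonup e(u)$ off $A$. In both cases
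\begin{equation}\label{eq:lsc}
\hm(U\cap J_u\setminus K)\le\liminf\nolimits_j\hm(U\cap J_{u_j}\setminus K)
\end{equation}
for open $U$ and $K=\emptyset$. Approximating $K$ from inside by compact sets gives \eqref{eq:lsc} for every Borel set $K$ with $\hm(K)<\infty$.
\item\label{dens} \emph{Density} \cite{CC19}. For $u\in\gsbd(\Omega')$ there are $u_j\in\sbv^2(\Omega';\R^d)$ with $u_j\to u$ in measure, $e(u_j)\to e(u)$ in $L^2$, and $\hm(J_{u_j}\triangle J_u)\to0$.
\item\label{CCS} \emph{Small jump sets} \cite{CCS}. Let $U$ be a bounded Lipschitz domain and $u\in\gsbd(U)$. There are $\omega\subseteq U$ with $\Per(\omega)\le C\hm(J_u)$ and $v\in H^1(U;\R^d)$ with $v=u$ on $U\setminus\omega$ and $\|e(v)\|_{L^2}\le C\|e(u)\|_{L^2}$. The constant depends only on the shape of $U$.
\item\label{JT} \emph{Jump transfer} \cite[Thm.~2.1]{FL}. Let $v_j\to v$ in $L^1(\Omega';\R^m)$, where $v_j,v\in\sbv^2$, $J_{v_j}\subseteq\overline\Omega$, and $\nabla v_j$ is bounded in $L^2$. For $w\in\sbv^2(\Omega';\R^d)$ there are $w_j\in\sbv^2$ with $w_j=w$ outside $\Omega$, $\nabla w_j\to\nabla w$ in $L^2$, and $\hm\big((J_{w_j}\setminus J_{v_j})\setminus(J_w\setminus J_v)\big)\to0$. (Apply the scalar statement to each component of $w$ and to a generic linear combination of the components of $v_j$.)
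\end{enumerate}

The next two lemmas are of a standard kind and are proved in Appendix \ref{sec:app}. The second is an $\sbv$ version of the maximal function argument of \cite{AF}.

\begin{lemma}\label{lem:dens}
For $u\in\cU(g)$ there are $u_j\in\cU(g)\cap\sbv^2$ with $e(u_j)\to e(u)$ in $L^2$ and $\hm(J_{u_j}\setminus J_u)\to0$.
\end{lemma}

\begin{lemma}\label{lem:lipset}
Let $U\subseteq\R^d$ be open, $u\in\sbv_{\rm loc}(U;\R^d)$, and $\lambda,r>0$. Put $U_r=\{x:B_r(x)\subseteq U\}$. There is $G\subseteq U_r$ such that $|u(x)-u(x')|\le C\lambda|x-x'|$ for $x,x'\in G$ with $|x-x'|\le r/2$, and
\[
|U_r\setminus G|\le\frac C\lambda\int_{\{|\nabla u|>\lambda\}}|\nabla u|\,dx+Cr\,\hm(J_u).
\]
Here $C$ depends only on $d$.
\end{lemma}

We often \emph{round} a function $u\in\sbv(U;\R^d)$ \emph{with step} $t>0$. This means that we define $a$ componentwise by $a^i=t\lfloor u^i/t+\sigma_i\rfloor$. By the coarea formula, the shifts $\sigma_i\in(0,1)$ can be chosen such that $a\in\sbv$ and
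\begin{equation}\label{eq:round}
\nabla a=0,\qquad|u-a|\le\sqrt d\,t,\qquad a=0\text{ on }\{u=0\},\qquad\hm(J_a\setminus J_u)\le\frac Ct\int_U|\nabla u|\,dx.
\end{equation}

\begin{lemma}[Truncation]\label{lem:trunc}
Let $u\in\sbv(\R^d;\R^d)$ be bounded, with $u=0$ outside $\Omega$ and $\hm(J_u)\le M$. Let $n\ge1$ and $0<b\le\lambda$, and suppose that $\int_{\{|\nabla u|>\lambda\}}|\nabla u|\,dx\le b$. Then there is a bounded $v\in\sbv(\R^d;\R^d)$, with $v=0$ outside $\Omega$, such that
\[
\|\nabla v\|_\infty\le Cn\lambda,\qquad|\{v\ne u\}|\le Cb/\lambda,\qquad\hm(J_v\setminus J_u)\le C/n.
\]
\end{lemma}

\begin{proof}
Put $r=b/\lambda$. Take $G$ from Lemma \ref{lem:lipset} and remove from it the $r$-neighborhood of $\partial\Omega$. Then $|G^c|\le Cr$ and $\int_{G^c}(|\nabla u|+\lambda)\le Cb$. Cover $\R^d$ by balls $B_i$ of radius $r/4$ with bounded overlap, and take a subordinate partition of unity $\varphi_i$ with $|\nabla\varphi_i|\le C/r$. If $B_i\subseteq\Omega$, let $L_i$ be a $C\lambda$-Lipschitz extension of $u|_{G\cap B_i}$. Otherwise let $L_i=0$. In both cases $u=L_i$ a.e.\ on $B_i\cap(G\cup\Omega^c)$.

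Let $a_i$ be the rounding of $u-L_i$ on $B_i$ with step $nb$, and put $v=\sum_i\varphi_i(L_i+a_i)$. Then $v=u$ on $G\cup\Omega^c$, and
\[
\nabla v=\sum\nolimits_i\varphi_i\nabla L_i+\sum\nolimits_i(L_i+a_i-u)\otimes\nabla\varphi_i
\]
is bounded by $C\lambda+Cnb/r\le Cn\lambda$. Finally, $\hm(J_v\setminus J_u)\le\frac C{nb}\sum_i\int_{B_i\setminus G}|\nabla u-\nabla L_i|\le C/n$ by \eqref{eq:round}.
\end{proof}

\section{Rigidity on isoperimetric blocks}\label{sec:blocks}

A bounded open set $P\neq\emptyset$ is a \emph{block} with constant $K\ge1$ if
\begin{enumerate}[label=(B\arabic*)]
\item\label{B1} $\hm(\partial P\cap B_r(x))\le Kr^{d-1}$ for all balls $B_r(x)$;
\item\label{B2} $|E|^\gamma\le K\hm(\partial^*E\cap P)$ for all $E\subseteq P$ of finite perimeter with $|E|\le|P|/2$.
\end{enumerate}
Both conditions are scale invariant. The \emph{size} of $P$ is $s=|P|^{1/d}$. In this section constants depend only on $d$ and $K$.

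\subsection{Decomposition into blocks}
We identify a family of closed cubes of a grid with the interior of their union.

\begin{lemma}\label{lem:decomp}
Every finite family $V$ of cubes of a grid can be partitioned into subfamilies $P_i$ that are blocks with a constant $K=K(d)$ and satisfy $\sum_i\Per(P_i)\le4\Per(V)$.
\end{lemma}

\begin{proof}
We may assume that the grid is $\mathbb Z^d$.

\emph{Step 1 (Upper density).} Go through the dyadic cubes $q$ that meet $V$, in order of increasing side length $1,2,4,\dots$. Whenever the current remainder $V'$ satisfies $\Per(V'\cap q)\ge8d|q|^\gamma$, split off the piece $V'\cap q$. Since
\[
\Per(V'\setminus q)\le\Per(V')-\Per(V'\cap q)+4d|q|^\gamma\le\Per(V')-\tfrac12\Per(V'\cap q),
\]
the pieces, including the last remainder, have total perimeter at most $2\Per(V)$. After $q$ has been tested, $V'\cap q$ is never subdivided. Unit cubes are never split off, and a piece split off at $q$ passed the test in each child of $q$. Hence every piece $U$ satisfies $\Per(U\cap q)\le16d|q|^\gamma$ for all dyadic $q$ of side at least one.

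\emph{Step 2 (Isoperimetry).} Partition each $U$ into subfamilies $P_i$ that minimize $\sum_i(\Per(P_i)-d|P_i|^\gamma)$. Unions of grid cubes satisfy $\Per(P)\ge2d|P|^\gamma$, so $\sum_i\Per(P_i)\le2\Per(U)$. For a dyadic cube $q$, compare with the partition formed by the sets $P_i\setminus q$ and $U\cap q$. Since $t\mapsto t^\gamma$ is subadditive,
\[
\frac12\sum_i\Per(P_i\cap q)\le\sum_i\big(\Per(P_i\cap q)-d|P_i\cap q|^\gamma\big)\le\Per(U\cap q)+4d|q|^\gamma\le20d|q|^\gamma.
\]
This gives \ref{B1}. Next, split $P=P_i$ into subfamilies $A$ and $P\setminus A$, with $|A|\le|P|/2$. Minimality and concavity give
\[
2\hm(\partial A\cap P)\ge d\big(|A|^\gamma+|P\setminus A|^\gamma-|P|^\gamma\big)\ge d(2-2^\gamma)|A|^\gamma.
\]
For a general set $E\subseteq P$, let $A$ consist of the cubes in which $E$ has density greater than $1/2$. The relative isoperimetric inequality in single cubes and in pairs of adjacent cubes gives $|E\triangle A|^\gamma+\hm(\partial A\cap P)\le C\hm(\partial^*E\cap P)$. If $|E|\le|P|/2$, then $|E|\le|E\triangle A|+\min\{|A|,|P\setminus A|\}$, and \ref{B2} follows.
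\end{proof}

\subsection{Volume growth}
Let $P$ be a block of size $s$, and put $c_1=(4Kd)^{-d}$. We call a subset of $P$ \emph{$r$-large} if its measure is at least $c_1r^d$ or greater than $|P|/2$.

\begin{lemma}\label{lem:growth}
\begin{enumerate}[label=(\alph*),leftmargin=*]
\item Let $E\subseteq P$ have finite perimeter and let $\theta>0$. If $|E\cap B_\rho|\ge\theta\rho^d$ and $\hm(\partial^*E\cap P\cap B_{2\rho})\le\theta^\gamma\rho^{d-1}/(2K)$ for two concentric balls, then $E\cap B_{2\rho}$ is $2\rho$-large.
\item $P\cap B_r(x)$ is $r$-large for all $x\in P$ and $r>0$. Moreover, $\diam P\le Cs$ and $\Per(P)\le Cs^{d-1}$.
\item Let $w\in W^{1,\infty}(P;\R^d)$, $x\in P$, and $n>0$. Suppose that $\int_{P\cap B_\rho(x)}|\nabla w|^2\le n\rho^{d-1}$ for all $\rho>0$. Then $P\cap B_r(x)\cap\{|w-w(x)|\le C\sqrt{nr}\}$ is $r$-large for all $r>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
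(a) Put $\mu(t)=|E\cap B_t|$ and suppose that $\mu(2\rho)\le|P|/2$. For a.e.\ $t\in(\rho,2\rho)$, \ref{B2} gives $\mu^\gamma\le K\mu'+\mu^\gamma/2$. Thus $(\mu^{1/d})'\ge1/(2Kd)$, and we integrate.

(b) Apply (a) with $E=P$ and a small $\theta$. For $r=Cs$, any two $r$-large sets intersect, which bounds the diameter. Now use \ref{B1}.

(c) The assertion holds for small radii, since $w$ is Lipschitz near $x$. Suppose that it holds for $\rho$. We have $\int_{P\cap B_{2\rho}(x)}|\nabla w|\le C(d)\sqrt n\rho^{d-1/2}$. If $C$ is large, the coarea formula gives a level $t\in(C\sqrt{n\rho},C\sqrt{2n\rho})$ such that $E=\{|w-w(x)|<t\}$ satisfies the hypotheses of (a) with $\theta=c_1$, unless already $|E\cap B_\rho(x)|>|P|/2$. In both cases the assertion holds for $2\rho$.
\end{proof}

\subsection{The rigidity estimate}

\begin{proposition}\label{prop:rigid}
If $P$ is a block and $y\in W^{1,\infty}(P;\R^d)$, then there is $R\in\SO$ with
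\[
\int_P|\nabla y-R|^2\,dx\le C(d,K)\int_P\dist^2(\nabla y,\SO)\,dx.
\]
\end{proposition}

The proof combines a covering argument in the style of \cite{CP} with the following compactness lemma.

\begin{lemma}\label{lem:sep}
Let $B$ be a ball, $P_k$ blocks with constant $K$, $y_k\in W^{1,\infty}(P_k;\R^d)$, and $\lambda_k>0$. Suppose that $F_k=\lambda_k^{-1}(\nabla y_k-\Id)\chi_{P_k}$ is bounded in $L^{3/2}(B)$ and that $g_k=\lambda_k^{-1}\dist(\Id+\lambda_kF_k,\SO)\to0$ in $L^1(B)$. Then, for a subsequence, $F_k\to F$ in $L^1(B)$, and $F$ takes countably many values. Moreover, for every $A\subseteq\R^{d\times d}\setminus\{0\}$ there are sets $E_k\subseteq P_k\cap B$ of finite perimeter with
\[
|E_k\triangle\{F\in A\}|\to0,\qquad\hm(\partial^*E_k\cap P_k\cap B)\to0.
\]
\end{lemma}

\begin{proof}
The function $u_k=\lambda_k^{-1}(y_k-\id)\chi_{P_k}$ lies in $\sbv(B;\R^d)$, with $\nabla u_k=F_k$ and $J_{u_k}\subseteq\partial P_k$.

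\emph{Step 1 (Strong convergence).} Since $g_k\le|F_k|$, we have $g_k\to0$ in $L^{5/4}$. Apply Lemma \ref{lem:lipset} to $u_k$ with a large $\lambda$ and $r=\lambda^{-3/2}$. Then $|B\setminus G|\le C\lambda^{-3/2}$, with $C$ independent of $k$ and $\lambda$. Take a grid of cubes $q$ of diameter $r/2$. On each $q\subseteq B$, extend $u_k|_{G\cap q}$ to a $C\lambda$-Lipschitz map $v_q$. By \ref{FJM} for $\id+\lambda_kv_q$, there are matrices $F_{k,q}$ with
\[
\sum_q\int_q|\nabla v_q-F_{k,q}|^{5/4}\le C\int_Bg_k^{5/4}+C\lambda^{5/4}|B\setminus G|\le o(1)+C\lambda^{-1/4}.
\]
Thus, up to an $L^1$-error that is small for large $\lambda$ and $k$, the bounded sequence $F_k$ lies in a finite-dimensional space. Hence it is precompact in $L^1(B)$.

\emph{Step 2 (The limit).} We may assume that $F_k\to F$ and $\lambda_k\to\lambda_\infty\in[0,\infty]$. If $\lambda_\infty=\infty$, then $F=0$ and we are done. Otherwise $F$ is skew-symmetric a.e.\ (if $\lambda_\infty=0$), or $\Id+\lambda_\infty F\in\SO$ a.e. For $T\in\mathbb N$, let $u_k^T$ be $u_k$ minus its rounding with step $T$, so that $\hm(J_{u_k^T}\cap P_k)\le C/T$. By \ref{comp} and a diagonal argument, $u_k^T\to u^T$ in $L^1$ for every $T$, with $\nabla u^T=F$. By \ref{CGP}, $u^T=\sum_ja_j\chi_{D_j}$, with distinct affine maps $a_j$ and $\sum_j\Per(D_j)<\infty$. (For $\lambda_\infty=0$, the statement in \cite{CGP} needs only $u^T\in\sbv$ and $\hm(J_{u^T})<\infty$.) For $i\ne j$, the linear part of $a_i-a_j$ vanishes or has rank at least two.

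\emph{Step 3 (Separation).} Fix $T$ and $i$, and put $f=|u^T-a_i|$ and $f_k=|u_k^T-a_i|$. For $j\neq i$, the set $\{|a_j-a_i|\le t\}$ is convex. Hence the part of its boundary that lies in $D_j$ has area at most $\Per(D_j)$, for a.e.\ $t$. By the rank condition this area tends to zero with $t$. Strong convergence of $F_k$, the coarea formula, and dominated convergence give
\[
\limsup_k\frac1t\int_{\{t<f_k<2t\}}|\nabla f_k|\le\frac1t\int_{\{t\le f\le2t\}}|\nabla f|\longrightarrow0\qquad(t\to0).
\]
So, for small $t$, large $k$, and a suitable level $t_k\in(t,2t)$, the set $\{f_k<t_k\}$ is close to $D_i$ in measure and has small perimeter in $B\setminus J_{u_k^T}$. Take the union of these sets over finitely many $i$, chosen so that the $D_i$ almost exhaust $\{F\in A\}$, and intersect it with $P_k$. The intersection loses little volume, because $|\{F\ne0\}\setminus P_k|\to0$. A diagonal argument with $T\to\infty$ ends the proof.
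\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:rigid}]
Let $|P|=1$. For $R\in\SO$ put $f=|\nabla y-R|\chi_P$, $g=\dist(\nabla y,\SO)\chi_P$, and $\mu(\lambda)=|\{f>\lambda\}|$.

\emph{Step 1.} We claim that for each $\theta\in(0,1)$ there is $\eta=\eta(d,K,\theta)>0$ such that, for all $\lambda>0$ and all concentric balls with $r\le1$, the conditions
\begin{equation}\label{eq:three}
|\{f>\lambda\}\cap B_r|\ge\theta|B_r|,\qquad\fint_{B_{2r}}f^{3/2}\le(2\lambda)^{3/2},\qquad\fint_{B_{2r}}g\le\eta\lambda
\end{equation}
imply $|\{f>\lambda/2\}\cap B_{2r}|\ge c_1r^d$. If not, take counterexamples with $\eta\to0$. After a rotation and a rescaling, $R=\Id$, $r=1$, and $|P_k|\ge1$. Apply Lemma \ref{lem:sep} in $B_2$, with $A$ the set of matrices of norm at least one. Since $|\{|F|\ge1\}\cap B_1|\ge\theta|B_1|$, Lemma \ref{lem:growth}(a) gives $|E_k|\ge2^dc_1$ for large $k$. Hence $\liminf_k|\{|F_k|>1/2\}\cap B_2|\ge2^dc_1$, a contradiction.

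\emph{Step 2.} Suppose that $\mu(\lambda_*)\le\theta|B_1|$, and let $\lambda\ge\lambda_*$. At each density point of $\{f>\lambda\}$, take the largest $r$ for which the first condition in \eqref{eq:three} holds. Then $r\le1$. By Vitali's lemma there are disjoint balls $B_{2r_i}$ such that the balls $B_{10r_i}$ cover these points, and so $\mu(\lambda)\le C\theta\sum_ir_i^d$. In each ball, either one of the last two conditions in \eqref{eq:three} fails, or the conclusion of Step 1 holds. Therefore
\[
\mu(\lambda)\le C\theta\Big(\mu(\lambda/2)+\lambda^{-3/2}\int_{\{f>\lambda\}}f^{3/2}+\frac1{\eta\lambda}\int_{\{g>\eta\lambda/2\}}g\Big),
\]
with $C$ independent of $\theta$. Multiplying by $\lambda$ and integrating gives $\int f^2\le\lambda_*^2+C\theta\int f^2+C\eta^{-2}\int g^2$. We fix $\theta$ small and obtain
\begin{equation}\label{eq:tail}
\int f^2\le2\lambda_*^2+C\int g^2\qquad\text{whenever }\mu(\lambda_*)\le\theta|B_1|.
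\end{equation}

\emph{Step 3.} Suppose that the proposition fails along $P_k$, $y_k$. We may assume that all $P_k$ lie in one ball, that $\Id$ is the optimal rotation, and that $\|\dist(\nabla y_k,\SO)\|_{L^2(P_k)}=o(\lambda_k)$ for $\lambda_k=\|\nabla y_k-\Id\|_{L^2(P_k)}$. Apply Lemma \ref{lem:sep}. If $F=0$ a.e., put $F_0=0$. Otherwise let $F_0\ne0$ be a value taken on a set of positive measure; then \ref{B2} gives $|P_k\setminus E_k|\to0$ for $A=\{F_0\}$. In both cases $\int_{P_k}|F_k-F_0|\to0$. If $R_k$ is a rotation nearest to $\Id+\lambda_kF_0$, it follows that $\int_{P_k}|\nabla y_k-R_k|=o(\lambda_k)$. So \eqref{eq:tail} applies to $R_k$ with $\lambda_*=o(\lambda_k)$. This contradicts the optimality of $\Id$.
\end{proof}

\section{Lipschitz approximation with a small additional crack}\label{sec:approx}

In the next theorem, $E$ is the part of the body that is broken off, or can be broken off cheaply.

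\begin{theorem}\label{thm:approx}
There are $C$ and $n_0$, depending on $d$, $\Omega$, and $M$, with the following property. Let $n\ge n_0$ be an integer, $\lambda_0\ge1$, and $\eps\lambda_0\exp(n^{d+6})\le1$. Let $\|\nabla g\|_\infty\le M$, and let $y\in\mathcal Y_\eps(g)$ satisfy
\[
\frac1{\eps^2}\int_\Omega\Phi(\dist(\nabla y,\SO))\,dx+\hm(J_y)\le M.
\]
Then there are $\Lambda\in[\lambda_0,\lambda_0\exp(n^{d+6})]$, a set $E\subseteq\Omega$ of finite perimeter, and a bounded function $v\in\cU(g)\cap\sbv^2$ with $v=0$ on $E$, such that
\begin{equation}\label{eq:approx}
\|\nabla v\|_\infty\le\Lambda,\qquad\Lambda^2\,\big|\{y\ne\id+\eps v\}\setminus E\big|\le\frac C{n^2},\qquad\hm\big((J_v\cup\partial^*E)\setminus J_y\big)\le\frac Cn.
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1 (Blocks).} Put $\ell=\eps^2$. The integral of $|\nabla y|$ over $\{|\nabla y|>2\sqrt d+M\}$ is at most $C\ell$. In particular,
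\begin{equation}\label{eq:L1}
\int_A|\nabla y|\,dx\le C(|A|+\ell)\qquad\text{for every measurable set }A.
\end{equation}
Lemma \ref{lem:lipset} with $\lambda=2\sqrt d+M$ and $r=6\sqrt d\,\ell$ gives a set $G$ with $|\R^d\setminus G|\le C\ell$. Let $V$ be the family of closed cubes of the grid $\ell\mathbb Z^d$ that lie in $\Omega$ and meet $G$. At most $C\ell^{1-d}$ cubes meet $\partial\Omega$ or miss $G$. Hence $\Per(V)\le C$ and $|\Omega\setminus V|\le C\ell$.

For $q\in V$, let $y_q$ be a $C$-Lipschitz extension of $y|_{G\cap3q}$, where $3q$ is the concentric cube of side $3\ell$. If $q,q'\in V$ touch, then $y_q$ and $y_{q'}$ agree at a point of $q'$, so they differ by at most $C\ell$ on $2q$. Gluing the maps $y_q$ by a partition of unity subordinate to the open cubes $2q$, we obtain $\tilde y\in W^{1,\infty}(V;\R^d)$ with $|\nabla\tilde y|\le C$ and $\tilde y=y$ on $G\cap V$. Thus $\int_V\dist^2(\nabla\tilde y,\SO)\le C\eps^2$.

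Split $V$ into blocks $P_1,P_2,\dots$ by Lemma \ref{lem:decomp}, numbered so that their sizes satisfy $s_1\ge s_2\ge\dots\ge\ell$. Let $R_i$ be the rotations from Proposition \ref{prop:rigid}. Add the set $P_0=\R^d\setminus\overline\Omega$, with $R_0=\Id$ and $\tilde y=y$ on $P_0$. Define $w(x)=(\tilde y(x)-R_ix)/\eps$ for $x\in P_i$. Then $w=g$ on $P_0$, and
\begin{equation}\label{eq:sums}
\sum_{i\ge1}\big(s_i^{d-1}+\Per(P_i)\big)+\int_V|\nabla w|^2\,dx\le C.
\end{equation}

\emph{Step 2 (Removal of the hinges).} Consider the points $x$ with $\int_{V\cap B_\rho(x)}|\nabla w|^2>n\rho^{d-1}$ for some $\rho>0$. By Vitali's lemma they lie in a union $S_1$ of balls with $\Per(S_1)\le C/n$. Lemma \ref{lem:growth}(c) with $r=Cs_i$ gives
\begin{equation}\label{eq:osc}
|w(x)-w(x')|\le C\sqrt{ns_i}\qquad\text{for }x,x'\in P_i\setminus S_1,\ i\ge1,
\end{equation}
because the two large sets belonging to $x$ and $x'$ intersect.

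Let $C_0$ and $C_1$ be constants, to be fixed in Step 3 in terms of the constants in \eqref{eq:osc} and in Lemma \ref{lem:growth}(b). For $0\le j<i$ put
\[
N_{ij}=\{x\in P_j\setminus S_1:\ \dist(x,P_i)\le C_0ns_i\}.
\]
We call $(i,j)$ a \emph{pair} if $N_{ij}\ne\emptyset$. For each $i$ there are at most $Cn^d$ pairs $(i,j)$, by Lemma \ref{lem:growth}(b) with $r=s_i$ and a comparison of volumes. Moreover,
\begin{equation}\label{eq:list}
w(N_{ij})\text{ is covered by }Cn^d\text{ balls of radius }C\sqrt{ns_i}.
\end{equation}
For $j=0$ this holds because $g$ is Lipschitz. For $j\ge1$, consider points of $N_{ij}$ whose values are pairwise more than $2C\sqrt{ns_i}$ apart. Lemma \ref{lem:growth}(c) assigns to them disjoint sets of measure at least $c_1s_i^d$, all within distance $Cns_i$ of $P_i$. So there are at most $Cn^d$ such points.

Define the mismatch $D_{ij}=|R_i-R_j|\sqrt{s_i}/\eps$, and put $a=2d+3$. Give each pair the weight $s_i^{d-1}$. The total weight is at most $Cn^d$. Hence there is $T=n^{am}$, with $1\le m\le n^{d+1}$, such that the pairs with $T<D_{ij}\le Tn^a$ have total weight at most $C/n$. Let $S_2$ be the union of the blocks $P_i$ over these pairs. Then $\Per(S_2)\le C/n$.

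For a pair with $D_{ij}>Tn^a$, define the \emph{hinge}
\[
H_{ij}=\big\{x\in P_i\setminus S_1:\ |(R_i-R_j)x+\eps w(x)-\eps w(x')|\le C_1\eps n^2T\sqrt{s_i}\ \text{ for some }x'\in N_{ij}\big\}.
\]
By \eqref{eq:osc} and \eqref{eq:list}, $H_{ij}$ is covered by $Cn^d$ sets of the form $\{x\in P_i:|(R_i-R_j)x-\xi|\le C\eps n^2T\sqrt{s_i}\}$. By the normal form of a rotation, the two largest singular values of $R_i-R_j$ are equal. They are at least $c\eps Tn^a/\sqrt{s_i}$. So each of the covering sets lies in a box with two sides of length $Cn^{2-a}s_i$ and all other sides of length $Cs_i$. Such a box has perimeter at most $Cn^{2-a}s_i^{d-1}$. The union $S_3$ of all these boxes therefore satisfies $\Per(S_3)\le Cn^{2d+2-a}=C/n$.

Put $S=S_1\cup S_2\cup S_3$. The isoperimetric inequality and the trace inequality in $\Omega$ give
\begin{equation}\label{eq:S}
\Per(S)+\Per(S\cap\Omega)\le C/n.
\end{equation}

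\emph{Step 3 (Rotations along chains).} Write $\hat x=(x,\tilde y(x))\in\R^{2d}$. A \emph{chain} of length $k$, with $1\le k\le n$, consists of distinct indices $i_0,\dots,i_k$, points $x_m\in P_{i_m}\setminus S$ for $m<k$, and points $x_m'\in P_{i_m}\setminus S$ for $m>0$, such that
\[
\sum\nolimits_{m=0}^{k-1}|\hat x_m-\hat x_{m+1}'|\le n\ell.
\]
We claim that, if $i_0$ is the smallest index in a chain, then
\begin{equation}\label{eq:chain}
|R_{i_k}-R_{i_0}|\le k\,\eps T/\sqrt{s_{i_k}}.
\end{equation}
We use induction on $k$. Suppose first that $i_m<i_k$ for some $0<m<k$, and take the last such $m$. The claim applies to the subchains from $i_0$ to $i_m$ and from $i_m$ to $i_k$. As $s_{i_m}\ge s_{i_k}$, adding the two bounds gives \eqref{eq:chain}.

In the remaining case, which includes $k=1$, put $i=i_k$ and $j=i_0$. All intermediate blocks have size at most $s_i$. Thus $|x_k'-x_0|\le n\ell+Cns_i\le C_0ns_i$, which fixes $C_0$. So $(i,j)$ is a pair and $x_0\in N_{ij}$. Follow the function $\psi(x)=\tilde y(x)-R_jx$ along the chain. Its increments between consecutive blocks add up to at most $2n\ell\le2n\eps\sqrt{s_i}$. Inside an intermediate block, the induction hypothesis and \eqref{eq:osc} give
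\[
|\psi(x_m)-\psi(x_m')|\le C|R_{i_m}-R_j|s_{i_m}+C\eps\sqrt{ns_{i_m}}\le Cn\eps T\sqrt{s_i}.
\]
Summing, we fix $C_1$ such that
\[
|(R_i-R_j)x_k'+\eps w(x_k')-\eps w(x_0)|=|\psi(x_k')-\psi(x_0)|\le C_1\eps n^2T\sqrt{s_i}.
\]
If $D_{ij}>Tn^a$, this says that $x_k'\in H_{ij}\subseteq S_3$. If $T<D_{ij}\le Tn^a$, then $x_k'\in S_2$. Both are excluded, so $D_{ij}\le T$, and \eqref{eq:chain} is proved.

\emph{Step 4 (Cutting the long chains).} Put $X_0=P_0\setminus S$ and $X_i=\{x\in P_i\setminus S:\dist(x,\partial P_i)\ge\ell\}$ for $i\ge1$. Let $\hat X_i=\{\hat x:x\in X_i\}$, and ignore the indices with $X_i=\emptyset$. Put $d_0=0$. For $i\ge1$, let $d_i$ be the minimum of $\sum_m\dist(\hat X_{i_m},\hat X_{i_{m+1}})$ over all sequences of distinct indices leading from $0$ to $i$. Call $i\ge1$ \emph{attached} if $d_i<n\ell$. Every term of the sum is at least $\ell$, so an attached index is joined to $0$ by a chain. With $A_i=|R_i-\Id|/\eps$, we get from \eqref{eq:chain} and \eqref{eq:sums} that
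\begin{equation}\label{eq:attached}
\sum\nolimits_{i\text{ attached}}A_i^2|P_i|\le Cn^2T^2.
\end{equation}
Now define
\[
f(x)=\min\nolimits_i\big(d_i+\dist((x,y(x)),\hat X_i)\big).
\]
This is a $1$-Lipschitz function of $(x,y(x))$. Hence $f\in\sbv_{\rm loc}$, $J_f\subseteq J_y$, and $|\nabla f|\le1+|\nabla y|$. Moreover, $f=0$ on $X_0$ and $f=d_i$ on $X_i\cap G$. The rest of $\R^d\setminus S$ is, up to a null set,
\[
Y=(\Omega\setminus S)\setminus\bigcup\nolimits_{i\ge1}(X_i\cap G),\qquad\text{and}\qquad|Y|\le|\Omega\setminus V|+|V\setminus G|+C\ell\sum\nolimits_{i\ge1}\Per(P_i)\le C\ell.
\]
By \eqref{eq:L1}, $\int_{\R^d\setminus S}|\nabla f|\le C\ell$. The coarea formula gives $t\in(0,n\ell)$ such that $\{f>t\}$ has finite perimeter, and the part of $\partial^*\{f>t\}\setminus J_y$ at which $S$ has density zero has area at most $C/n$. With \eqref{eq:S}, the set
\[
E_1=(S\cap\Omega)\cup(\{f>t\}\setminus S)\subseteq\Omega\qquad\text{satisfies}\qquad\hm(\partial^*E_1\setminus J_y)\le C/n.
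\]
On $\Omega\setminus E_1$ we have $f\le t$, so $y$ is bounded there. Almost every point of $\Omega\setminus(E_1\cup Y)$ lies in an attached block $P_i$ and satisfies $\nabla y=R_i+\eps\nabla w$.

\emph{Step 5 (Choice of the truncation level).} Put $L=n^6T^2$ and $\lambda_m=\lambda_0L^m$ for $1\le m\le n^4$. We have $\sum_m\lambda_m\chi_{\{|\nabla w|>\lambda_m\}}\le2|\nabla w|$. By \eqref{eq:sums}, one of these levels $\lambda=\lambda_m$ satisfies
\begin{equation}\label{eq:level}
\lambda\int_{V\cap\{|\nabla w|>\lambda\}}|\nabla w|\,dx+\sum_{i:\ \lambda<A_i\le L\lambda}\Per(P_i)\le\frac C{n^4}.
\end{equation}
Since $\log L\le Cn^{d+1}\log n$, for $n\ge n_0$ we have $\lambda\ge M$ and $n^4\lambda\le\lambda_0\exp(n^{d+6})\le1/\eps$.

Let $E$ be the union of $E_1$ and the blocks in the sum in \eqref{eq:level}. Put $u=((y-\id)/\eps-g)\chi_{E^c}$. This is a bounded $\sbv$ function that vanishes outside $\Omega$, and $J_u\subseteq J_y\cup\partial^*E$. On the part of $\{|\nabla u|>3\lambda\}\setminus Y$ in $P_i$ we have $|\nabla u|\le3A_i\chi_{\{A_i>L\lambda\}}+3|\nabla w|\chi_{\{|\nabla w|>\lambda\}}$. Using \eqref{eq:L1} on $Y$, then \eqref{eq:attached} and \eqref{eq:level}, we find
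\[
\int_{\{|\nabla u|>3\lambda\}}|\nabla u|\,dx\le C\eps+\frac{Cn^2T^2}{L\lambda}+\frac C{n^4\lambda}\le\frac C{n^4\lambda}.
\]
Lemma \ref{lem:trunc} gives $\tilde v$ with $\|\nabla\tilde v\|_\infty\le Cn\lambda$, $|\{\tilde v\ne u\}|\le Cn^{-4}\lambda^{-2}$, and $\hm(J_{\tilde v}\setminus J_u)\le C/n$. Then \eqref{eq:approx} holds with $v=(\tilde v+g)\chi_{E^c}$ and $\Lambda=Cn\lambda$.
\end{proof}

\begin{corollary}\label{cor:lin}
Let $\|\nabla g\|_\infty\le M$, and let $u\in\cU(g)$ satisfy $\cQ(u)+\hm(J_u)\le M$. For every integer $n\ge C$ there is $v\in\cU(g)\cap\sbv^2$ with $\|\nabla v\|_\infty\le\exp(n^{d+6})$, $\|v-g\|_\infty\le Cn\exp(n^{d+6})$, and
\[
\cQ(v)\le\cQ(u)+C/n,\qquad\hm(J_v\setminus J_u)\le C/n.
\]
\end{corollary}

\begin{proof}
By Lemma \ref{lem:dens} we may assume that $u\in\sbv^2$. Then $\eps^{-1}\dist(\Id+\eps\nabla u,\SO)\to|e(u)|$ in $L^2(\Omega)$ by dominated convergence. So Theorem \ref{thm:approx} applies to $y=\id+\eps u$ for small $\eps$, with $\lambda_0=1$. The function $v$ that it gives satisfies $\cQ(v)\le\cQ(u)+C\Lambda^2|\{v\ne u\}\setminus E|$. To get the $L^\infty$-bound, subtract from $v$ the rounding of $v-g$ with step $n\Lambda$.
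\end{proof}

\section{Stability of minimality}\label{sec:stab}

\subsection{Expansion at frozen internal variable}
Fix a small $r_0>0$. If $\Psi(F,z)<r_0$, then $F$ is close to $\SO$ by \ref{W3}. In this case we write $F=R(\Id+U)$ for the polar decomposition and put $\mathsf S=R\,\C U$. Otherwise we put $R=\Id$ and $\mathsf S=0$. In both cases $|\mathsf S|^2\le C\Psi(F,z)$, and for $|G|\le r_0$,
\begin{equation}\label{eq:pointwise}
\big|W(F+G,z)-W(F,z)-\mathsf S:G-\tfrac12Q(R^\top G)\big|\le C|G|\big(\Psi(F,z)+|G|^2\big).
\end{equation}
Indeed, for $\Psi\ge r_0$ this follows from \ref{W1}. For $\Psi<r_0$, \ref{W4} allows us to replace $W(\cdot,z)$ by $W_*$. By \ref{W2},
\[
W_*(F+G)-W_*(F)=\int_0^1\C(U+tR^\top G):R^\top G\,dt+O\big(|G|(|U|^2+|G|^2)\big),
\]
and $|U|^2\le C\Psi$ by \ref{W3}.

Let $\cT_k=\cW(y_k,z_k)+\Diss_\eps(t_k)+\kappa\hm(\Gamma_k)$ be the total energy. The triangle inequality for $D$ gives $\eps^{-2}\int_\Omega\Psi(\nabla y_k,z_k)\le\cT_k$. Evaluate $R$ and $\mathsf S$ at $(\nabla y_k,z_k)$, and put $\sigma_k=\mathsf S/\eps$. Then $\|\sigma_k\|_{L^2(\Omega)}^2\le C\cT_k$. For $\eps\|\nabla\phi\|_\infty\le r_0$, \eqref{eq:pointwise} yields
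\begin{equation}\label{eq:exp}
\Big|\cW(y_k+\eps\phi,z_k)-\cW(y_k,z_k)-\int_\Omega\big(\sigma_k:\nabla\phi+\tfrac12Q(R^\top\nabla\phi)\big)\Big|\le C\eps\|\nabla\phi\|_\infty\big(\cT_k+\|\nabla\phi\|_\infty^2\big).
\end{equation}

\begin{lemma}[A priori estimate]\label{lem:apriori}
For small $\eps$ we have $\cT_k\le C$ and
\[
\cT_k\le\cT_0+\sum_{i=1}^k\int_{t_{i-1}}^{t_i}\int_\Omega\sigma_{i-1}:\nabla\partial_th\,dx\,dt+C(\tau+\eps).
\]
\end{lemma}

\begin{proof}
The competitor $(\id+\eps h(0),z_*)$ gives $\cT_0\le C$. At step $i$, use the competitor $(y_{i-1}+\eps\phi,z_{i-1})$ with $\phi=h(t_i)-h(t_{i-1})$. By \eqref{eq:exp},
\[
\cT_i\le\cT_{i-1}+\int_\Omega\sigma_{i-1}:\nabla\phi\,dx+C(t_i-t_{i-1})(\tau+\eps+\eps\cT_{i-1})+\eta_i.
\]
The integral is at most $C(t_i-t_{i-1})(1+\cT_{i-1})$. Gronwall's lemma gives the bound, and summation gives the inequality.
\end{proof}

\subsection{From deformations to displacements}
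Let $n$ be the largest integer with $\exp(n^{d+6})\le\eps^{-1/8}$, so that $n\ge c|\log\eps|^{1/(d+6)}$. By \ref{W3} and Lemma \ref{lem:apriori}, Theorem \ref{thm:approx} applies to each $y_k$, with $\lambda_0=\eps^{-1/8}$. It gives $v_k$, $E_k$, and $\Lambda_k\in[\eps^{-1/8},\eps^{-1/4}]$, with
\begin{equation}\label{eq:compat}
\hm\big((J_{v_k}\cup\partial^*E_k)\setminus\Gamma_k\big)\le C/n.
\end{equation}

\begin{lemma}[Almost minimality]\label{lem:almost}
For every $k$, every $w\in\cU(h(t_k))$, and every $\psi$ with $\|\psi\|_{W^{1,\infty}}\le M$,
\begin{gather}
\cQ(v_k)+\frac1{\eps^2}\int_{E_k}W(\nabla y_k,z_k)\,dx\le\cW(y_k,z_k)+\frac Cn,\label{eq:lower}\\
\cQ(v_k)\le\cQ(w)+\kappa\hm(J_w\setminus\Gamma_k)+\frac Cn,\label{eq:stab}\\
\Big|\int_\Omega\big(\sigma_k-\C e(v_k)\big):\nabla\psi\,dx\Big|\le\frac C{\sqrt n}.\label{eq:power}
\end{gather}
Moreover, for every $w\in\cU(h(0))$,
\begin{equation}\label{eq:init}
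\cT_0\le\cQ(w)+\kappa\hm(J_w\cup\Gin)+C/n.
\end{equation}
\end{lemma}

\begin{proof}
We drop the index $k$. Let $\omega$ be the set of points of $\Omega\setminus E$ at which $y\ne\id+\eps v$ or $\Psi(\nabla y,z)\ge r_0$. Then $\Lambda^2|\omega|\le C/n^2+C\Lambda^2\eps^2\le C/n^2$. On $\Omega\setminus(E\cup\omega)$ we have $\nabla y=\Id+\eps\nabla v$, and so
\begin{equation}\label{eq:good}
|R-\Id|\le C\eps\Lambda,\qquad|e_\eps-e(v)|+|\sigma-\C e(v)|\le C\eps\Lambda^2.
\end{equation}
Let $\|\nabla\phi\|_\infty\le2\Lambda$ and $\nabla\phi=0$ on $E$. Insert \eqref{eq:good} into \eqref{eq:exp}, and use the Cauchy--Schwarz inequality on $\omega$. This gives
\begin{equation}\label{eq:additive}
\big|\cW(y+\eps\phi,z)-\cW(y,z)-\cQ(v+\phi)+\cQ(v)\big|\le C\big(\eps\Lambda^3+\Lambda|\omega|^{1/2}+\Lambda^2|\omega|\big)\le C/n.
\end{equation}
Since $W\ge0$, the choice $\phi=-v$ proves \eqref{eq:lower}. In particular, $\cQ(v)\le C$.

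If $\phi\in\sbv^2$ vanishes outside $\Omega$, comparing $(y,z)$ with $(y+\eps\phi,z)$ in \eqref{eq:scheme} yields
\begin{equation}\label{eq:frozen}
\cW(y,z)\le\cW(y+\eps\phi,z)+\kappa\hm(J_\phi\setminus\Gamma)+\eps.
\end{equation}
In proving \eqref{eq:stab} and \eqref{eq:init} we may assume that $\cQ(w)+\hm(J_w)\le C$, since otherwise they are trivial. Let $\tilde w$ be the approximation of $w$ from Corollary \ref{cor:lin}. Then $\|\nabla\tilde w\|_\infty\le\lambda_0\le\Lambda$. Use $\phi=(\tilde w-v)\chi_{E^c}$ in \eqref{eq:frozen} and \eqref{eq:additive}. As $\cQ(v+\phi)\le\cQ(\tilde w)$, this and \eqref{eq:compat} prove \eqref{eq:stab}. For $k=0$, the competitor $(\id+\eps\tilde w,z_*)$ and Taylor's formula prove \eqref{eq:init}.

Finally, use $\phi=\pm n^{-1/2}\psi\chi_E$ in \eqref{eq:frozen} and \eqref{eq:exp}. By \eqref{eq:compat}, $n^{-1/2}|\int_E\sigma:\nabla\psi|\le C/n$. Together with \eqref{eq:good} and the bound on $|\omega|$, this proves \eqref{eq:power}.
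\end{proof}

\section{Approximate energy balance and proof of Theorem \ref{thm:main}}\label{sec:balance}

It is well known that global minimality implies a lower energy estimate, see \cite{FL,DFT}. We need a quantitative version.

\begin{lemma}\label{lem:lowerbal}
Let $(u,\Gamma)$ be as in Definition \ref{def:evol}, but assume only \ref{E2}, \ref{E3}, and $\cE\le M$. Then, for $s<s'$ and all $t$,
\begin{gather}
\cE(s)\le\cE(s')-(s'-s)p(s')+C\big((s'-s)^2+\delta\big),\label{eq:twotimes}\\
\cE(t)\ge\cE(0)+\int_0^tp(s)\,ds-C\sqrt\delta.\label{eq:lowerbal}
\end{gather}
\end{lemma}

\begin{proof}
Testing \ref{E3} at time $s$ with $u(s')-h(s')+h(s)$ gives \eqref{eq:twotimes}. For \eqref{eq:lowerbal} we may assume that $\delta<1$. Let $\sqrt\delta<\theta\le1$. By \eqref{eq:twotimes}, $\cE(s)\le\cE(s')+C\theta$ whenever $0\le s'-s\le\theta$. This settles the case $t\le\theta$. For $t>\theta$, put $s=s'-\theta$ in \eqref{eq:twotimes} and integrate over $s'\in(\theta,t)$. We get
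\[
\cE(t)-\cE(0)+C\theta\ge\fint_{t-\theta}^t\cE-\fint_0^\theta\cE\ge\int_\theta^tp-C\theta.
\]
As $p$ is bounded, it remains to let $\theta\downarrow\sqrt\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $t_k$ is the last partition point with $t_k\le t$, put $u_\eps(t)=v_k+h(t)-h(t_k)$. Let $\cE$ and $p$ refer to $(u_\eps,\Gamma_\eps)$, and put $\theta=n^{-1/2}+\tau^{1/2}$. By \eqref{eq:compat} and Lemma \ref{lem:almost}, conditions \ref{E1}--\ref{E3} hold with error $C\theta^2$. Also, \eqref{eq:init} with $w=v_0$ gives $\cT_0\le\cE(0)+C/n$. Now we use, in this order, \eqref{eq:lower}, Lemma \ref{lem:apriori} together with \eqref{eq:power}, and \eqref{eq:lowerbal}:
\[
\cE(t)+\Diss_\eps(t)+\frac1{\eps^2}\int_{E_k}W(\nabla y_k,z_k)-C\theta\ \le\ \cT_k\ \le\ \cE(0)+\int_0^tp+C\theta\ \le\ \cE(t)+C\theta.
\]
This proves \ref{E4} and bounds the first two terms in \eqref{eq:main} by $C\theta$. It also shows that $\eps^{-2}\int_{E_k}\Psi(\nabla y_k,z_k)\le C\theta$.

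It remains to compare the strains. Since $\eps|e_\eps|\le\dist(\nabla y_k,\SO)$, \ref{W3} gives
\[
\int_A|e_\eps|\le C|A|^{1/2}\Big(\frac1{\eps^2}\int_A\Psi\Big)^{1/2}+\frac C\eps\int_A\Psi\qquad\text{for }A\subseteq\Omega.
\]
We apply this to $E_k$ and to the set $\omega$ from the proof of Lemma \ref{lem:almost}, and we use \eqref{eq:good} elsewhere. The result is $\|e_\eps(t)-e(u_\eps(t))\|_{L^1(\Omega)}\le C\sqrt\theta$.
\end{proof}

\section{Proof of Theorem \ref{thm:limit}}\label{sec:limit}

Let $(u_\eps,\Gamma_\eps)$ be given by Theorem \ref{thm:main}. The errors $\delta$ tend to zero. By \eqref{eq:main}, it suffices to find an exact evolution $(u,\Gamma)$ such that $e(u_\eps(t))\to e(u(t))$ in $L^2$ and the cracks converge as stated. Corollary \ref{cor:lin} reduces this to arguments in $\sbv$ in the spirit of \cite{FL}.

\emph{Step 1 (The limit crack).} By Helly's theorem we may assume that $\hm(\Gamma_\eps(t))\to l(t)$ for all $t$. Let $I\subseteq[0,1]$ be a countable dense set that contains $0$ and the discontinuities of $l$. For $s\in I$ and large $m$, let $v_\eps^m(s)$ be the approximation of $u_\eps(s)$ from Corollary \ref{cor:lin} with $n=2^m$. By \ref{comp} and a diagonal argument, $\cQ(u_\eps(s))$ converges and $v_\eps^m(s)\to v^m(s)$ in $L^1$, for all $s\in I$ and all such $m$. Define
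\[
\Gamma(t)=\Gin\cup\bigcup_{s\in I,\ s\le t}\ \bigcap_{m_0}\ \bigcup_{m\ge m_0}J_{v^m(s)}.
\]
Let $K\subseteq\Gamma(t)$ have finite measure and let $\theta>0$. Choose first finitely many times $s\le t$, and then finitely many large $m$. In this way we get a finite set of pairs $(s,m)$ with $\sum2^{-m}\le\theta$, such that the sets $J_{v^m(s)}$ cover $K\setminus\Gin$ up to measure $\theta$. Collect the corresponding functions into vectors $\mathbf v_\eps\to\mathbf v$. Then
\begin{equation}\label{eq:cover}
\hm\big(K\setminus(\Gin\cup J_{\mathbf v})\big)\le\theta,\qquad\limsup\nolimits_\eps\hm\big(J_{\mathbf v_\eps}\setminus\Gamma_\eps(t)\big)\le C\theta.
\end{equation}
Apply \eqref{eq:lsc} to $\mathbf v_\eps$, removing the set $\Gin$. Since $\theta$ and $K$ are arbitrary and $\Gamma(t)$ is $\sigma$-finite,
\begin{equation}\label{eq:lscG}
\hm(\Gamma(t)\cap U)\le\liminf\nolimits_\eps\hm(\Gamma_\eps(t)\cap U)\qquad\text{for all open }U.
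\end{equation}
In particular, we may take $K=\Gamma(t)$ in \eqref{eq:cover}.

\emph{Step 2 (Transfer of minimality).} Let $w\in\cU(h(t))$. By Lemma \ref{lem:dens}, \ref{JT} for $\mathbf v_\eps$, \eqref{eq:cover}, and a diagonal argument, there are $w_\eps\in\cU(h(t))$ with
\begin{equation}\label{eq:recov}
e(w_\eps)\to e(w)\text{ in }L^2,\qquad\limsup\nolimits_\eps\hm(J_{w_\eps}\setminus\Gamma_\eps(t))\le\hm(J_w\setminus\Gamma(t)).
\end{equation}
Hence \ref{E3} gives
\begin{equation}\label{eq:limsup}
\limsup\nolimits_\eps\cQ(u_\eps(t))\le\cQ(w)+\kappa\hm(J_w\setminus\Gamma(t)).
\end{equation}
Let $u(t)$ minimize $\cQ$ among all $w\in\cU(h(t))$ with $J_w\subseteq\Gamma(t)$. It exists by \ref{comp}. We claim that
\begin{equation}\label{eq:liminf}
\cQ(u(t))\le\liminf\nolimits_\eps\cQ(u_\eps(t)).
\end{equation}
Let first $t\in I$. By \eqref{eq:lsc}, the sets $\bigcup_{m\ge m_0}J_{v^m(t)}$ have measure at most $l(t)+C2^{-m_0}$. They decrease to a subset of $\Gamma(t)$, so $\hm(J_{v^m(t)}\setminus\Gamma(t))\to0$. Also $\cQ(v^m(t))\le\lim_\eps\cQ(u_\eps(t))+C2^{-m}$. A limit of $v^m(t)$ in the sense of \ref{comp} is thus a competitor for $u(t)$, and \eqref{eq:liminf} follows. If $t\notin I$, take $s\in I$ with $s<t$. The competitor $u(s)+h(t)-h(s)$ and \eqref{eq:twotimes} give
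\[
\cQ(u(t))\le\lim\nolimits_\eps\cQ(u_\eps(s))+C(t-s)\le\liminf\nolimits_\eps\cQ(u_\eps(t))+\kappa(l(t)-l(s))+C(t-s),
\]
and we let $s\uparrow t$.

By \eqref{eq:limsup} and \eqref{eq:liminf}, $(u,\Gamma)$ satisfies \ref{E2} and \ref{E3} with $\delta=0$, and $\cQ(u_\eps(t))\to\cQ(u(t))$. Take $w=u(t)$ in \eqref{eq:recov}, and test \ref{E3} for $u_\eps(t)$ with $(u_\eps(t)+w_\eps)/2$. The parallelogram identity gives $\cQ(u_\eps(t)-w_\eps)\to0$. So $e(u_\eps(t))\to e(u(t))$ in $L^2$ for every $t$. In particular, $t\mapsto e(u(t))$ is measurable.

\emph{Step 3 (Energy balance).} Passing to the limit in \ref{E1} gives $\cQ(u(0))+\kappa l(0)\le\cQ(w)+\kappa\hm(J_w\cup\Gin)$. With $w=u(0)$ and \eqref{eq:lscG}, we get $l(0)=\hm(\Gamma(0))$, and hence \ref{E1} for the limit. Let now $\cE$ and $p$ refer to $(u,\Gamma)$. Passing to the limit in \ref{E4}, and using \eqref{eq:lowerbal} with $\delta=0$, we find
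\[
\cQ(u(t))+\kappa l(t)=\cE(0)+\int_0^tp(s)\,ds\le\cE(t).
\]
With \eqref{eq:lscG} this gives $l(t)=\hm(\Gamma(t))$, and hence \ref{E4}. Convergence of the total masses and \eqref{eq:lscG} imply weak$^*$ convergence of the crack measures. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

The upper bound holds for all admissible data. Indeed, $\cT_0-\kappa\hm(\Gin)$ is within $\eps$ of $m_\eps(\Gin)$. By \eqref{eq:compat}, \eqref{eq:lower}, and \eqref{eq:init}, it is within $C/n$ of $m(\Gin)$.

For the lower bound we build a structure around the four-corner Cantor set. In each generation it doubles the strain and loses little energy. The last generation buckles, which the linear theory does not detect. We first take $d=2$.

\emph{Step 1 (The crack).} Fix a small $\xi_0>0$ such that $W_*(F)\le C\dist^2(F,\SO)$ whenever this distance is at most $\xi_0$. Let $N$ be the integer with $\xi_0/2<\eps2^{N+1}\le\xi_0$, and let $s$ be the power of $2$ in $[N^{-4},2N^{-4})$.

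A \emph{cell} of generation $j\in\{0,\dots,N\}$ is a square of side $4^{-j}s$. We describe its parts in coordinates in which it is $(0,1)^2$. Let $I_1=(\frac18,\frac38)$ and $I_2=(\frac58,\frac78)$. The cell contains
\begin{itemize}
\item three \emph{posts}, $(0,\frac18)\times(0,1)$, $(\frac38,\frac58)\times(0,1)$, and $(\frac78,1)\times(0,1)$;
\item two \emph{bars} $I_i\times(\frac{1-b}2,\frac{1+b}2)$, where $b=N^{-3}$ if $j<N$, and $b=N^{-1}$ if $j=N$;
\item if $j<N$, four \emph{children} $I_i\times I_{i'}$, which are cells of generation $j+1$.
\end{itemize}
We start from the cell $q_0=(s,2s)\times(0,s)$. Let $A$ be the interior of the union of the closures of all posts and bars. Let $\Gamma$ be $\partial A\cup\partial\Omega$, with the bottom sides of the two outer posts of $q_0$ removed. Then $\hm(\Gamma)\le4+CNs\le5$.

The load is $h(x)=-g(x_1)e_1$, where $g$ is a fixed bounded Lipschitz function that equals $2^{-i}$ on $[\frac{15}{16}2^{-i},\frac982^{-i}]$ for every $i\ge0$. Thus $h=-se_1$ below the left post of $q_0$, and $h=-2se_1$ below its right post.

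\emph{Step 2 (The nonlinear energy).} We take $z=z_*$, and $y=\id$ on $\Omega\setminus A$. Each post is translated horizontally. The outer posts of $q_0$ follow the boundary datum. The middle post of a cell moves by the mean of its outer posts. Each outer post of a child moves with the post of the parent that it touches. The ends of a bar of generation $j$ then approach each other by the fraction $\eps2^{j+1}\le\xi_0$ of its length.

For $j<N$ we compress the bars affinely. Generation $j$ then contributes at most $C4^j\cdot4^j\cdot N^{-3}(4^{-j}s)^2=Cs^2N^{-3}$ to the energy.

For $j=N$ we bend the bars. Scale a bar to $(0,1)\times(-2/N,2/N)$. Let $\zeta\in C_c^\infty(0,1)$ be nonzero and odd about $1/2$, and let $\beta$ be a curve with $\beta'=(\cos\alpha\zeta,\sin\alpha\zeta)$. If $\xi_0$ is small, some $\alpha\in[0,1]$ gives $\beta(1)-\beta(0)=(1-\eps2^{N+1})e_1$. Up to a translation, the map $\beta(x_1)+x_2\beta'(x_1)^\perp$ matches both posts, and its gradient is within $C/N$ of $\mathrm{SO}(2)$. As $\eps^{-2}\le C4^N$, these bars contribute at most $C4^NN^{-2}\cdot4^N\cdot N^{-1}(4^{-N}s)^2=Cs^2N^{-3}$. Since $J_y\subseteq\Gamma$, we conclude that
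\begin{equation}\label{eq:upperex}
m_\eps(\Gamma)\le Cs^2N^{-2}\le CN^{-10}.
\end{equation}

\emph{Step 3 (The linear energy).} Let $u\in\cU(h)\cap\sbv^2$ and $K=J_u\setminus\Gamma$. We show that
\begin{equation}\label{eq:lowerex}
\int_\Omega|e(u)|^2\,dx+\hm(K)\ge cN^{-9}.
\end{equation}
We may assume that $\hm(K)\le c_2sN^{-5}$, where $c_2$ is a small absolute constant.

Let $T$ be a post, or the union of two touching posts, or the union of an outer post of $q_0$ with its mirror image below $\Omega$. In a union we include the interface. Up to similarity there are finitely many such domains, and none of them meets $\Gamma$. By \ref{CCS} and the Korn--Poincar\'e inequality, there are an infinitesimal rigid motion $a_T$ and a set $\omega_T$ with
\begin{equation}\label{eq:KP}
|\omega_T|\le C\hm(K\cap T)^2,\qquad\|u-a_T\|_{L^2(T\setminus\omega_T)}\le C\diam(T)\,\|e(u)\|_{L^2(T)}.
\end{equation}
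Let $q$ be a cell with outer posts $T_-$ and $T_+$. The function $(a_{T_-}-a_{T_+})\cdot e_1$ is affine and depends only on $x_2$. Let $\Delta(q)$ be its value at the center of $q$. Let $e_q$ be the $L^2$-norm of $e(u)$ over the posts and bars of $q$ and the outer posts of its children. Then $\sum_qe_q^2\le2\int_\Omega|e(u)|^2$. Let $\nu(q)$ be $\hm(K\cap\overline q)$ divided by the side of $q$. We claim that, if $\nu(q)\le4c_2N^{-3}$, then
\begin{equation}\label{eq:cell}
|\Delta(q)|\le Cb^{-1/2}e_q,\qquad\text{and, if }j<N,\qquad\Big|\Delta(q)-\frac12\sum_{q'\text{ child of }q}\Delta(q')\Big|\le Ce_q.
\end{equation}

Both bounds are scale invariant, so let $q$ have side one. Consider the horizontal segments that cross $q$ through its bars. They lie in $A$. The heights for which the segment meets $K$ have measure at most $4c_2b$. The heights for which it meets $\omega_{T_-}$ or $\omega_{T_+}$ in length greater than $1/16$ have measure at most $Cc_2^2b^2$. So there is a set of remaining heights that is symmetric about $1/2$ and has measure at least $b/2$. At a.e.\ such height,
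\[
|(a_{T_-}-a_{T_+})\cdot e_1|\le\int_0^1\Big(|e(u)|+16\sum\nolimits_\pm|u-a_{T_\pm}|\chi_{T_\pm\setminus\omega_{T_\pm}}\Big)\,dx_1.
\]
Averaging over these heights and using \eqref{eq:KP} proves the first bound.

For the second bound, let a post $T$ of $q$ touch a post $T'$ of a child. The exceptional sets fill less than half of each post. So \eqref{eq:KP} shows that $a_T$ and $a_{T'}$ are both within $Ce_q$ of $a_{T\cup T'}$ on $q$. Hence the sum of $\Delta$ over the two children in one row equals $(a_{T_-}-a_{T_+})\cdot e_1$ at the height of that row, up to $Ce_q$. The two rows are symmetric about the center of $q$, and \eqref{eq:cell} follows. The same argument with the mirror images, on which $u=h$ is constant, gives $|\Delta(q_0)-s|\le Ce_{q_0}$.

Starting from $q_0$, expand $\Delta(q)$ by the second bound in \eqref{eq:cell} as long as $j<N$ and $\nu(q)\le c_2N^{-3}$. Every cell that we reach satisfies $\nu(q)\le4c_2N^{-3}$. At the cells where we stop, we use the first bound. With $j(q)$ the generation of $q$, we obtain
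\[
s\le C\sum\nolimits_q2^{-j(q)}\mu_q\,e_q.
\]
Here $\mu_q^2=1$ for expanded cells, $\mu_q^2=N$ for cells of generation $N$, and $\mu_q^2=N^3$ for cells at which we stop earlier. The cells of the last kind have disjoint closures and satisfy $\nu(q)>c_2N^{-3}$. So the sum of $4^{-j(q)}$ over them is at most $N^3\hm(K)/(c_2s)\le N^{-2}$. As generation $j$ has $4^j$ cells, $\sum_q4^{-j(q)}\mu_q^2\le3N$. The Cauchy--Schwarz inequality gives $s^2\le CN\int_\Omega|e(u)|^2$, which proves \eqref{eq:lowerex}.

\emph{Step 4 (Conclusion).} By \eqref{eq:lowerex} and Lemma \ref{lem:dens}, $m(\Gamma)\ge cN^{-9}$. Since $N$ is comparable to $|\log\eps|$, \eqref{eq:upperex} completes the proof for $d=2$.

For $d>2$, take the crack $(\Gamma\times[0,1]^{d-2})\cup([0,1]^2\times\partial(0,1)^{d-2})$, whose area is at most $2d+1$. Extend the deformation of Step 2 by the identity in the other variables; this gives \eqref{eq:upperex}. For $u\in\cU(h)\cap\sbv^2$, apply \eqref{eq:lowerex} to $(u^1,u^2)$ on almost every plane parallel to $e_1$ and $e_2$, and integrate. This gives $m\ge cN^{-9}$ again. \qed

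\appendix
\section{Proofs}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:dens}]
Approximate $u-g$ by functions $\phi_j$ as in \ref{dens}. On the Lipschitz set $U=\Omega'\setminus\overline\Omega$ we have $\phi_j\to0$ in measure, $e(\phi_j)\to0$ in $L^2$, and $\hm(J_{\phi_j}\cap U)\to0$. Apply \ref{CCS} on each of the finitely many components of $U$. This gives $\psi_j\in H^1(U;\R^d)$ with $e(\psi_j)\to0$, such that $\psi_j=\phi_j$ outside a set $\omega_j$ with $\Per(\omega_j)\to0$. Then $\psi_j\to0$ in measure, and hence in $H^1(U)$ by Korn's inequality. Extend $\psi_j$ so that $\psi_j\to0$ in $H^1(\Omega')$, and put $u_j=g+(\phi_j-\psi_j)\chi_\Omega$. Then $e(u_j)\to e(u)$ and $J_{u_j}\subseteq J_{\phi_j}\cup\partial^*\omega_j$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:lipset}]
Let $G$ be the set of Lebesgue points $x\in U_r$ of $u$ such that, for all $\rho\le r$,
\[
\fint_{B_\rho(x)}|\nabla u|\le2\lambda,\qquad\hm(J_u\cap B_\rho(x))\le c_0\rho^{d-1}.
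\]
The bound on $|U_r\setminus G|$ follows from Vitali's lemma. By the Poincar\'e inequality in $\sbv$ \cite[Thm.~4.14]{AFP}, if $c_0=c_0(d)$ is small and $x\in G$, then a truncation of $u$ that changes it only on a set of measure $Cc_0^{1/\gamma}\rho^d$ has mean oscillation at most $C\lambda\rho$ in $B_\rho(x)$. Hence there are vectors $m_\rho(x)$ such that $|u-m_\rho(x)|\le C\lambda\rho$ on $B_\rho(x)$, outside a set of measure $4^{-d}|B_\rho|$. Comparing the radii $\rho$ and $\rho/2$ and summing gives $|u(x)-m_\rho(x)|\le C\lambda\rho$. For $x,x'\in G$ and $\rho=2|x-x'|\le r$, the two balls overlap in measure at least $2^{-d}|B_\rho|$. So $|m_\rho(x)-m_\rho(x')|\le C\lambda\rho$, and the claim follows.
\end{proof}

\end{document}
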